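\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Lipschitz spaces for arbitrary potentials]{Lipschitz spaces adapted to Schr\"odinger operators with arbitrary potentials and the sharp H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-(\nabla-iA)^2+V$ in $\R^n$, $n\ge3$, where we only assume that $A\in L^2_{\rm loc}$ and $0\le V\in L^1_{\rm loc}$. Let $\Lambda^W_{\alpha/2}$ be the class of bounded functions such that $\|\partial_te^{-t\LL}f\|_\infty\le Ct^{-1+\alpha/2}$.

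We prove that any two functions $f,g$ in the unit ball of $\Lambda^W_{\alpha/2}$ satisfy
$$|f(x)g(y)-f(y)g(x)|\le C|x-y|^\alpha\quad\text{if}\quad 0<\alpha<\kappa_n=\sqrt{n^2-3n+3}-(n-2),$$
with $C$ independent of $A$ and $V$. The analogous estimate holds for matrix potentials, with the same $\kappa_n$. For matrix potentials this exponent is optimal in every dimension. For scalar potentials it is optimal in $\R^3$, where $\kappa_3=\sqrt3-1$ comes from the Dirac monopole. The proof rests on a sharp monotonicity formula for the determinant of the energy matrix of a family of solutions.

As applications we obtain a point-wise characterization of the heat Lipschitz spaces in which no smoothness of the solutions is assumed, uniform H\"older estimates for heat kernels and Bessel potentials, and a Liouville theorem.
\end{abstract}

\maketitle

\section{Introduction}

A function on $\R^n$ is in the Lipschitz class $\Lambda^\alpha$, $0<\alpha<1$, when $|f(x)-f(y)|\le C|x-y|^\alpha$. It is known since the work of Taibleson and Stein, \cite{Taibleson,Stein}, that for bounded functions this amounts to $\|\partial_te^{t\Delta}f\|_\infty\le Ct^{-1+\alpha/2}$. The second condition makes sense for every Schr\"odinger operator, and it is the convenient one for proving Schauder estimates. The difficulty is to find out what it says about the values of $f$.

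Our starting point is the answer given by De Le\'on-Contreras and Torrea in \cite{DLT}. They consider $-\Delta+V$, with $V$ in a reverse H\"older class of exponent $q>n/2$. For $0<\alpha\le2-n/q$, they show that the semigroup condition is equivalent to a classical condition on differences, in the presence of a size condition given by the critical radius. Some restriction of this kind is unavoidable. If $V=\varepsilon(\varepsilon+n-2)|x|^{-2}$, then $|x|^\varepsilon$ solves $-\Delta u+Vu=0$, and a smooth truncation of it satisfies the semigroup condition for all $\alpha<2$. With a magnetic potential, a change of gauge can even destroy continuity.

We show that, in spite of these examples, a definite amount of H\"older regularity is common to all Schr\"odinger operators. We have three goals:
\begin{itemize}
\item To give a point-wise H\"older condition that follows from the semigroup condition for arbitrary nonnegative electric potentials and arbitrary magnetic potentials.
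\item To determine the best exponent up to which this happens.
\item To turn that condition into a characterization, and to deduce regularity properties of the heat kernel and of the Bessel potentials.
\end{itemize}

We now fix the setting. Let $n\ge3$ and $m\ge1$. Functions take values in $\C^m$; the reader may keep in mind the scalar case $m=1$. Let $A_1,\dots,A_n\in L^2_{\rm loc}(\R^n)$ and $V\in L^1_{\rm loc}(\R^n)$ take values in the Hermitian $m\times m$ matrices, with $V\ge0$. Put $D_j=\partial_j-iA_j$ and $D=(D_1,\dots,D_n)$. By $\LL=-\sum_jD_j^2+V$ we mean the self-adjoint operator of the closed form
$$\mathfrak q(u,\varphi)=\int_{\R^n}\big(\langle Du,D\varphi\rangle+\langle Vu,\varphi\rangle\big),\qquad \mathcal Q=\{u\in L^2:\ Du,\ V^{1/2}u\in L^2\}.$$
The semigroup $W_t=e^{-t\LL}$ acts on functions of polynomial growth, see Section \ref{s:heat}. A {\bf solution} is a local weak solution of $\LL u=0$. We write
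$$\kappa_n=\sqrt{n^2-3n+3}-(n-2),\qquad \kappa=\begin{cases}1&\text{if }A=0,\\ \kappa_n&\text{otherwise.}\end{cases}$$
Thus $\kappa_3=\sqrt3-1$, $\frac12<\kappa_n<1$, and $\kappa_n\to\frac12$ as $n\to\infty$.

\begin{definition}
Let $0<\alpha<2$. For $f$ of polynomial growth we put
$$S_\alpha[f]=\sup_{t>0}t^{1-\alpha/2}\|\partial_tW_tf\|_\infty .$$
The space $\Lambda^W_{\alpha/2}$ consists of the functions with $\|f\|_{\Lambda^W_{\alpha/2}}:=\|f\|_\infty+S_\alpha[f]<\infty$.
\end{definition}

\begin{definition}
Given functions $f_1,\dots,f_N$, let $F$ be the $m\times N$ matrix with these columns. We define
$$[F](x,y)=[f_1,\dots,f_N](x,y)=\det\big(F(x)^*F(x)+F(y)^*F(y)\big)^{1/2}.$$
\end{definition}

This is the norm of the exterior product of the vectors $(f_i(x),f_i(y))\in\C^{2m}$, and it does not depend on the gauge. For $m=1$,
$$[f,g](x,y)=|f(x)g(y)-f(y)g(x)|,$$
which is the usual first difference when $g=1$. If $F$ is bounded and $\alpha$-H\"older, then $[F](x,y)\le C|x-y|^{(N-m)\alpha}$. Our main result says that the functions in $\Lambda^W_{\alpha/2}$ satisfy the same inequality, whatever the potentials, as long as $\alpha<\kappa$.

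\begin{theorem}\label{main}
Let $0<\alpha<2$, $\alpha\ne\kappa$, and $m<N\le2m$. There is a constant $C$, depending only on $n$, $m$ and $\alpha$, such that
$$[f_1,\dots,f_N](x,y)\le C\,|x-y|^{(N-m)\min\{\alpha,\kappa\}}\prod_{i=1}^N\|f_i\|_{\Lambda^W_{\alpha/2}}$$
for all $f_1,\dots,f_N\in\Lambda^W_{\alpha/2}$ and almost every $(x,y)$.
\end{theorem}

For $A=0$ the value $\kappa=1$ cannot be increased, as the Laplacian shows. The value $\kappa_n$ cannot be increased either.

\begin{theorem}\label{sharp}
Let $n\ge3$, $m=2^{\lfloor n/2\rfloor-1}$, $V=0$ and $\beta>\kappa_n$. There are a potential $A$, homogeneous of degree $-1$ and smooth outside the origin, and functions $f_1,\dots,f_{2m}$, belonging to $\Lambda^W_{\alpha/2}$ for all $0<\alpha<2$, such that $|x-y|^{-m\beta}[f_1,\dots,f_{2m}](x,y)$ is not essentially bounded.
\end{theorem}

For $n=3$ we have $m=1$. Hence $\sqrt3-1$ is exactly the H\"older exponent shared by all scalar electromagnetic Schr\"odinger operators in $\R^3$. The examples approximate the Dirac monopole if $n=3$, and the spin connection of the sphere in general.

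Theorem \ref{main} comes from the following monotonicity formula. Here $\Sp$ is the unit sphere of $\R^n$ and $|\Sp|$ is its area.

\begin{theorem}\label{mono}
Let $U$ be an $m\times N$ matrix, $N\ge m$, whose columns are solutions in $B(0,R)$. For $0<r<R$ consider the $N\times N$ matrix
$$E(r)=\frac{r^{2-n}}{|\Sp|}\int_{B(0,r)}\Big(\sum_{j=1}^n(D_jU)^*D_jU+U^*VU\Big)+\frac{n-2}{2}\,\frac{r^{1-n}}{|\Sp|}\int_{\partial B(0,r)}U^*U .$$
Then $r^{-2(N-m)\kappa}\det E(r)$ is nondecreasing on $(0,R)$.
\end{theorem}

To get a converse of Theorem \ref{main}, we compare $f$ with solutions that do not degenerate too fast. For an $m\times N$ matrix function $U$ and a ball $B$ we write
$$\GG_B(U)=\det\Big(\frac1{|B|}\int_BU^*U\Big)^{1/2}.$$

\begin{definition}\label{defrho}
Let $K\ge1$ and $0\le\delta<\kappa$. A $1$-Lipschitz function $\rho:\R^n\to(0,\infty)$ is a {\bf critical radius of type $(K,\delta)$} if for every $z$ there is an $m\times m$ matrix $h_z$, whose columns are square integrable solutions in $B(z,\rho(z))$, such that
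\begin{equation}\label{doubling}
0<\GG_{B(x,s)}(h_z)\le K(s/r)^\delta\,\|\det h_z\|_{L^\infty(B(x,r))}
\end{equation}
whenever $0<r\le s$ and $B(x,s)\subset B(z,\rho(z))$. In this case we put $M_\alpha[f]=\|\rho^{-\alpha}f\|_\infty$, and we let $P_\alpha[f]$ be the least constant for which
$$[h_z,f](x,y)\le P_\alpha[f]\,|x-y|^\alpha\,\|\det h_z\|_{L^\infty(B(x,|x-y|))}$$
for every $z$ and almost all $x,y\in B(z,\rho(z)/8)$.
\end{definition}

Condition \eqref{doubling} concerns only the size of $h_z$, which need not be continuous. If $h_z$ and $h_z^{-1}$ are uniformly bounded, it holds with $\delta=0$, and $P_\alpha[f]<\infty$ means that $h_z^{-1}f$ is $\alpha$-H\"older in $B(z,\rho(z)/8)$, uniformly in $z$.

\begin{theorem}\label{charac}
Let $\rho$ be a critical radius of type $(K,\delta)$ and $0<\alpha<\kappa-\delta$. For every $f$ with $M_\alpha[f]<\infty$,
$$M_\alpha[f]+S_\alpha[f]\sim M_\alpha[f]+P_\alpha[f],$$
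with constants depending only on $n,m,\alpha,K$ and $\delta$. For $n=3$ and $m=1$, the statement becomes false if $\kappa_3$ is replaced by a larger number.
\end{theorem}

A few comments on the scope of these results may be useful. For the potentials of \cite{DLT}, Theorem \ref{charac} applies to every $0<\alpha<1$, however close $q$ is to $n/2$; see Remark \ref{RH}. It does not deal with second differences, which \cite{DLT} uses for $\alpha\ge1$. For scalar potentials and $n\ge4$ we only know that the best exponent in Theorem \ref{main} lies between $\kappa_n$ and $\sqrt3-1$. The upper bound follows by adding variables to the three-dimensional examples.

Lipschitz classes adapted to reverse H\"older potentials were introduced in \cite{BHS}, building on \cite{Shen}, and were described by semigroups in \cite{MSTZ,DLT}. Further descriptions and a version on the Heisenberg group appear in \cite{HXH,HHH}. On the real line, Hejna-\L y\.zwa \cite{Hejna} removed the reverse H\"older condition for $\alpha\le1$; the example $|x|^\varepsilon$ shows that ordinary differences cannot serve this purpose when $n\ge3$. For magnetic operators, continuity and H\"older estimates are known under conditions of Kato type, \cite{Kurata,BHL,FG}. They are also known for singularities of Hardy type, \cite{FFT,SV}, with an exponent which is given by the first eigenvalue of a magnetic operator on a sphere and can be arbitrarily small. In Theorem \ref{main} neither the exponent nor the constant depends on the potentials.

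Several ideas in the proof of Theorem \ref{mono} have a history. Gram determinants were used by Li \cite{Li} to count harmonic sections of polynomial growth. Li and Wang \cite{LW} estimated the logarithmic derivative of the determinant of an energy matrix by eigenvalues on spheres. We follow their scheme, with the weight $|x|^{2-n}$ of Alt, Caffarelli and Friedman \cite{ACF}, and for $A=0$ it only has to be combined with the Poincar\'e inequality. The new ingredient is Proposition \ref{sphere}, a sharp inequality on the sphere that holds for every unitary connection. Its role is that of the Friedland--Hayman inequality \cite{FH} in \cite{ACF}.

We turn to the applications. We normalize the heat kernel by the formula $W_t(x,y)=\int W_{t/2}(x,z)W_{t/2}(y,z)^*dz$, which gives a meaning to its diagonal.

\begin{theorem}\label{kernel}
There is $C=C(n,m)$ such that, for $t>0$ and almost every $(x,y)$,
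$$0\le\det\begin{pmatrix}W_t(x,x)&W_t(x,y)\\ W_t(y,x)&W_t(y,y)\end{pmatrix}\le \frac{C}{t^{nm}}\Big(\frac{|x-y|}{\sqrt t}\Big)^{2m\kappa}.$$
\end{theorem}

For $m=1$ this says that $|W_t(x,y)|^2$ equals $W_t(x,x)W_t(y,y)$ up to a H\"older error. In particular, lower bounds of order $t^{-n/2}$ on the diagonal extend near the diagonal for every magnetic field.

\begin{theorem}[Schauder estimates]\label{schauder}
Let $0<\beta<2$, $\beta\ne\kappa$, $m<N\le2m$, and $f_i=(Id+\LL)^{-\beta/2}g_i$ with $\|g_i\|_\infty\le1$. Then, for almost every $(x,y)$,
$$[f_1,\dots,f_N](x,y)\le C_{n,m,\beta}\,|x-y|^{(N-m)\min\{\beta,\kappa\}}.$$
\end{theorem}

\begin{theorem}\label{liouville}
Let $0\le d<\kappa$. The solutions in $\R^n$ that are $O((1+|x|)^d)$ form a space of dimension at most $m\kappa/(\kappa-d)$. In particular, the dimension is less than $2m$ if $d<\kappa_n/2$. For $m=2^{\lfloor n/2\rfloor-1}$, this last statement is false if $\kappa_n/2$ is replaced by a larger number.
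\end{theorem}

The paper is arranged as follows. Section \ref{s:heat} collects some facts about $\LL$ and describes $S_\alpha[f]$ by local approximation with solutions. Section \ref{s:mono} contains the inequality on the sphere and the proof of Theorem \ref{mono}. The estimates in Theorems \ref{main} and \ref{charac} are proved in Section \ref{s:main}, and the applications in Section \ref{s:appl}. All the assertions about optimality are proved in Section \ref{s:sharp}.

The letters $C$ and $c$ stand for positive constants that may change from line to line. Outside the examples, they never depend on $A$ or $V$. The norm of a matrix is $|X|=(\tr X^*X)^{1/2}$, and inequalities between Hermitian matrices are inequalities between quadratic forms.

\section{Heat Lipschitz spaces and local solutions}\label{s:heat}

\subsection{Technical results}
The facts in this subsection are well known for $m=1$, see \cite{Davies,Ouhabaz}. We include the proofs because our potentials are matrices. Let $\Omega$ be open and $g\in L^2_{\rm loc}(\Omega)$. We say that $\LL u=g$ in $\Omega$ if $u,Du,V^{1/2}u\in L^2_{\rm loc}(\Omega)$ and $\mathfrak q(u,\varphi)=\int\langle g,\varphi\rangle$ for all $\varphi\in\mathcal Q$ with compact support in $\Omega$. Note that then $u\in W^{1,1}_{\rm loc}(\Omega)$.

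\begin{lemma}\label{kato}
Suppose that $\LL u=g$ in $\Omega$. For every real $\chi\in C_c^\infty(\Omega)$,
\begin{equation}\label{cacc}
\int\chi^2\big(|Du|^2+\langle Vu,u\rangle\big)\le4\int|\nabla\chi|^2|u|^2+2\int\chi^2|g||u| .
\end{equation}
Moreover, $|\nabla|u||\le|Du|$ and $-\Delta|u|\le\re\langle g,u/|u|\rangle$ in the sense of distributions, where $u/|u|=0$ if $u=0$.
\end{lemma}

\begin{proof}
To get \eqref{cacc}, take $\varphi=\chi^2u$. Next let $u_\varepsilon=(|u|^2+\varepsilon^2)^{1/2}$. Since the $A_j$ are Hermitian, $\nabla u_\varepsilon=\re\langle Du,u\rangle/u_\varepsilon$, so that $|\nabla u_\varepsilon|\le|Du|$; this does not use the equation. For $0\le\phi\in C_c^\infty(\Omega)$ the function $\phi u/u_\varepsilon$ belongs to $\mathcal Q$, and
$$\re\mathfrak q\Big(u,\frac{\phi u}{u_\varepsilon}\Big)=\int\nabla u_\varepsilon\cdot\nabla\phi+\int\frac{\phi}{u_\varepsilon}\big(|Du|^2-|\nabla u_\varepsilon|^2+\langle Vu,u\rangle\big)\ge\int\nabla u_\varepsilon\cdot\nabla\phi .$$
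Now let $\varepsilon\to0$.
\end{proof}

We shall use three consequences. First, by \eqref{cacc} the relation $\LL u=g$ is preserved when $u$ and $g$ converge in $L^2_{\rm loc}$. Second, if $u$ is a solution, then $|u|$ is subharmonic. Hence $u$ is locally bounded, $A_ju\in L^2_{\rm loc}$, and $u\in H^1_{\rm loc}$. Third, for a solution $u$ and $\chi\in C_c^\infty(\Omega)$, an integration by parts shows that $\chi u$ is in the domain of $\LL$ and
\begin{equation}\label{cutoff}
\LL(\chi u)=-2\nabla\chi\cdot Du-u\,\Delta\chi .
\end{equation}

We denote by $\tilde W_t=e^{t\Delta}$ the scalar Gauss semigroup.

\begin{lemma}\label{gauss}
For $f\in L^2$ and $k\ge1$ we have $|W_tf|\le\tilde W_t|f|$ and $|\partial_t^kW_tf|\le C_kt^{-k}\tilde W_{ct}|f|$.
\end{lemma}

\begin{proof}
If $u=(\lambda+\LL)^{-1}f$ with $\lambda>0$, Lemma \ref{kato} gives $(\lambda-\Delta)|u|\le|f|$, and so $|u|\le(\lambda-\Delta)^{-1}|f|$. The first inequality follows from $W_t=\lim_j(Id+t\LL/j)^{-j}$.

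Let $f,g\in L^1\cap L^2$ have $L^1$ norm one and supports at distance $d$, and put $\Phi(\zeta)=\int\langle e^{-\zeta\LL}f,g\rangle$. Since $e^{-is\LL}$ is unitary, the first inequality gives $|\Phi|\le Ct^{-n/2}$ in the disc $|\zeta-t|\le t/2$. It also gives $|\Phi|\le Ct^{-n/2}e^{-d^2/(6t)}$ on the real diameter. By the two-constants theorem in each half-disc, $|\Phi|\le Ct^{-n/2}e^{-cd^2/t}$ for $|\zeta-t|\le t/4$. Cauchy's formula yields $|\Phi^{(k)}(t)|\le C_kt^{-k-n/2}e^{-cd^2/t}$. It remains to split a general $f$ into pieces supported in cubes of side $\sqrt t$.
\end{proof}

If $|f(x)|\le C(1+|x|)^M$, we define $W_tf=\lim_jW_t(f1_{B(0,j)})$. By Lemma \ref{gauss}, this limit and those of the $t$-derivatives exist in $L^\infty_{\rm loc}$, locally uniformly in $t>0$. The estimates of the lemma and the semigroup law remain valid. Also, $\LL W_tf=-\partial_tW_tf$ in $\R^n$, and $W_tf\to f$ in $L^2_{\rm loc}$ as $t\to0$.

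\subsection{Approximation by solutions}
Let
$$\mathcal C_\alpha[f]=\sup_{z\in\R^n,\ r>0}r^{-\alpha}\inf\big\{\|f-u\|_{L^\infty(B(z,r))}:\ u\text{ is a solution in }B(z,r)\big\}.$$

\begin{proposition}\label{campanato}
Let $0<\alpha<2$ and let $f$ have polynomial growth. Then $S_\alpha[f]\sim\mathcal C_\alpha[f]$.
\end{proposition}

\begin{proof}
Assume that $S_\alpha[f]\le1$ and let $B$ be a ball of radius $r$. Integration in $t$ gives $\|f-W_{r^2}f\|_\infty\le Cr^\alpha$. The function $g=1_B\,\LL W_{r^2}f$ is bounded by $r^{\alpha-2}$, so
$$\|W_tg\|_\infty\le Cr^{\alpha-2}\min\{1,(r^2/t)^{n/2}\}.$$
As $n\ge3$, the integrals $w_T=\int_0^TW_tg\,dt$ converge uniformly to a function $w$ with $\|w\|_\infty\le Cr^\alpha$. From $\LL w_T=g-W_Tg$ we obtain $\LL w=g$. Thus $u=W_{r^2}f-w$ is a solution in $B$ and $|f-u|\le Cr^\alpha$.

Conversely, assume that $\mathcal C_\alpha[f]\le1$. Fix $z$ and $t$, and put $r_j=2^j\sqrt t$ and $B_j=B(z,r_j)$ for $j\ge0$. Choose solutions $u_j$ in $B_{j+3}$ with $|f-u_j|\le Cr_j^\alpha$ there. Let $\chi_j\in C_c^\infty(B_{j+2})$ be dilates of a fixed cutoff function, with $\chi_j=1$ on $B_{j+1}$, and let $\chi_{-1}=0$. Suppose that $v$ is a bounded solution in $B_{j+3}$. By \eqref{cutoff} and \eqref{cacc}, $\LL(\chi_jv)$ vanishes in $B_{j+1}$ and has $L^1$ norm at most $Cr_j^{n-2}\|v\|_\infty$. Therefore
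\begin{equation}\label{tail}
|t\partial_tW_t(\chi_jv)|=t\,|W_t\LL(\chi_jv)|\le C2^{j(n-2)}e^{-4^{j-1}}\|v\|_{L^\infty(B_{j+3})}\quad\text{in }B_0 .
\end{equation}
Summation by parts gives
$$\chi_Jf=\sum_{j=0}^J(\chi_j-\chi_{j-1})(f-u_j)+\sum_{j=0}^{J-1}\chi_j(u_j-u_{j+1})+\chi_Ju_J .$$
We apply $t\partial_tW_t$ and estimate in $B_0$. The first sum is bounded by $C(\sqrt t+|x-z|)^\alpha$, so it contributes at most $Ct^{\alpha/2}$ by Lemma \ref{gauss}. The second one contributes at most $Ct^{\alpha/2}$ by \eqref{tail}. The contribution of the last term tends to zero as $J\to\infty$, by \eqref{tail} and the polynomial growth of $f$. Hence $|t\partial_tW_tf|\le Ct^{\alpha/2}$ in $B_0$.
\end{proof}

\section{Proof of Theorem \ref{mono}}\label{s:mono}

In this section $\sigma$ is the normalized measure of $\Sp$ and $\nu=(n-2)/2$. The number $\kappa_n$ is the positive root of
\begin{equation}\label{root}
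\kappa_n^2+4\nu\kappa_n=n-1 .
\end{equation}

\subsection{An inequality on the sphere}
Let $a$ be a measurable one-form on $\Sp$ with values in the Hermitian $m\times m$ matrices. Let $\psi\in H^1(\Sp)$ take values in the $m\times N$ matrices, $N\ge m$. For a tangent vector $e$ we write $\nabla^a_e\psi=\partial_e\psi-ia(e)\psi$. By $|\nabla^a\psi|^2$ we mean the sum of $|\nabla^a_e\psi|^2$ over an orthonormal tangent frame.

We first remove the connection by a matrix form of the diamagnetic inequality. We need the theorem of Araki and Yamagami \cite{AY}, which states that, in the Hilbert--Schmidt norm,
\begin{equation}\label{AY}
\big|(X^*X)^{1/2}-(Y^*Y)^{1/2}\big|\le\sqrt2\,|X-Y|
\end{equation}
for all square matrices $X,Y$. Adding rows of zeros, it holds for $m\times N$ matrices too.

\begin{lemma}\label{diamag}
The function $R=(\psi^*\psi)^{1/2}$ is in $H^1(\Sp)$, and $|\nabla R|^2\le2|\nabla^a\psi|^2$ a.e.
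\end{lemma}

\begin{proof}
By \eqref{AY}, $R$ is a Lipschitz function of $\psi$, so $R\in H^1(\Sp)$. At almost every point $\omega$, both $\psi$ and $R$ have approximate differentials, equal to their weak derivatives. Fix such a point, take normal coordinates $e\in T_\omega\Sp$, and put $\tilde\psi(e)=\exp(-ia_\omega(e))\psi(e)$. The exponential is unitary, so $\tilde\psi^*\tilde\psi=R^2$, and \eqref{AY} gives $|R(e)-R(0)|\le\sqrt2\,|\tilde\psi(e)-\tilde\psi(0)|$. The approximate differential of $\tilde\psi$ at $0$ is $e\mapsto\nabla^a_e\psi(\omega)$. Since open cones have positive density at their vertex, $|\partial_eR(\omega)|\le\sqrt2\,|\nabla^a_e\psi(\omega)|$ for every $e$.
\end{proof}

\begin{proposition}\label{sphere}
Assume that $H=\int_\Sp\psi^*\psi\,d\sigma$ is invertible. Then
\begin{equation}\label{sph}
\mathcal F:=\int_\Sp|\nabla^a\psi|^2d\sigma+\nu^2\tr H+\tr H^{-1}\ \ge\ 2N\nu+2(N-m)\kappa_n .
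\end{equation}
If $a=0$, the inequality holds with $1$ in place of $\kappa_n$.
\end{proposition}

\begin{proof}
We begin with a general $a$, and we write $\kappa$ for $\kappa_n$. The matrices $R(\omega)$ are nonnegative, they have rank at most $m$, and $\int R^2d\sigma=H$. After multiplying $\psi$ on the right by a constant unitary matrix, we may assume that
$$\bar R:=\int_\Sp R\,d\sigma=\operatorname{diag}(c_1,\dots,c_N),\qquad c_i\ge0 .$$
Let $Y$, $X$ and $T$ be the real diagonal matrices with entries
$$y_i=\frac{\nu+\kappa}{1+\kappa c_i^2},\qquad x_i=c_iy_i,\qquad t_i=y_i-\nu .$$
Since $\kappa c_i^2y_i=\nu+\kappa-y_i$, we have
\begin{equation}\label{algebra}
\nu^2-y_i^2-2\kappa x_i^2=t_i^2-2\kappa y_i .
\end{equation}

We use three elementary inequalities. From $|H^{-1/2}-H^{1/2}Y|^2\ge0$ we get
\begin{equation}\label{i1}
\tr H^{-1}\ge2\tr Y-\tr(Y^2H).
\end{equation}
Let $\Pi(\omega)$ be the orthogonal projection onto the range of $R(\omega)$, so that $R\Pi=R$ and $\tr\Pi\le m$. From $\int|RX-\Pi|^2d\sigma\ge0$ we get
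\begin{equation}\label{i2}
m\ge2\tr(X\bar R)-\tr(X^2H).
\end{equation}
Finally, $TR(\omega)T$ and $R(-\omega)$ are nonnegative matrices. Hence
\begin{equation}\label{i3}
0\le\tr\big(TR(\omega)TR(-\omega)\big)=\sum_{i,j}t_it_jR_{ij}(\omega)\overline{R_{ij}(-\omega)} .
\end{equation}

For a diagonal matrix $Z$ with entries $z_i$ we have $\tr(ZH)=\sum_{i,j}\frac{z_i+z_j}{2}\int|R_{ij}|^2d\sigma$. We apply Lemma \ref{diamag}, \eqref{i1} and $2\kappa$ times \eqref{i2}, and we subtract the integral of \eqref{i3}. In view of \eqref{algebra}, the result is
\begin{equation}\label{sum}
\mathcal F+2\kappa m\ge\sum_i\big(2y_i+4\kappa c_i^2y_i\big)+\sum_{i,j}I_{ij},
\end{equation}
where
$$I_{ij}=\int_\Sp\Big(\frac{|\nabla R_{ij}|^2}{2}+\Big(\frac{t_i^2+t_j^2}{2}-\kappa(y_i+y_j)\Big)|R_{ij}|^2-t_it_jR_{ij}(\omega)\overline{R_{ij}(-\omega)}\Big)d\sigma .$$
Let $R_{ij}^{(\ell)}$ be the component of $R_{ij}$ in the spherical harmonics of degree $\ell$. It has parity $(-1)^\ell$. Therefore $I_{ij}=\sum_{\ell\ge0}q_{ij}(\ell)\|R^{(\ell)}_{ij}\|_{L^2(\sigma)}^2$, with
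$$q_{ij}(\ell)=\frac{\ell(\ell+n-2)}2+\frac{\big(t_i-(-1)^\ell t_j\big)^2}{2}-\kappa(y_i+y_j).$$
If $\ell$ is odd, \eqref{root} gives
$$q_{ij}(\ell)\ge\frac{n-1}2+\frac{(t_i+t_j)^2}2-\kappa(t_i+t_j)-2\nu\kappa=\frac{(t_i+t_j-\kappa)^2}{2}\ge0 .$$
If $\ell\ge2$ is even, then $y_i\le\nu+\kappa$ and \eqref{root} give
$$q_{ij}(\ell)\ge n-2\kappa(\nu+\kappa)=1-\kappa^2+2\nu\kappa\ge0 .$$
For $\ell=0$ we have $R^{(0)}=\bar R$, which is diagonal, and $q_{ii}(0)=-2\kappa y_i$. Thus $\sum_{i,j}I_{ij}\ge-2\kappa\sum_ic_i^2y_i$, and \eqref{sum} becomes
$$\mathcal F+2\kappa m\ge2\sum_iy_i(1+\kappa c_i^2)=2N(\nu+\kappa).$$
This is \eqref{sph}.

Now let $a=0$. Let $h_1\ge\dots\ge h_N$ be the eigenvalues of $H$, and let $\psi_0=\int\psi\,d\sigma$. The matrix $\psi_0^*\psi_0$ has rank at most $m$ and $\psi_0^*\psi_0\le H$, so $|\psi_0|^2\le h_1+\dots+h_m$. By the Poincar\'e inequality, $\int|\nabla\psi|^2d\sigma\ge(n-1)\sum_{j>m}h_j$. As $\nu^2+n-1=(\nu+1)^2$,
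$$\mathcal F\ge\sum_{j\le m}\big(\nu^2h_j+h_j^{-1}\big)+\sum_{j>m}\big((\nu+1)^2h_j+h_j^{-1}\big)\ge2N\nu+2(N-m).$$
\end{proof}

\subsection{The monotonicity formula}
\begin{proof}[Proof of Theorem \ref{mono}]
Write $E=Q+\nu H$, where $Q(r)$ is the first summand in the definition of $E(r)$ and $H(r)=\int_\Sp(U^*U)(r\omega)\,d\sigma$. Since $U\in H^1_{\rm loc}$, both are locally absolutely continuous on $(0,R)$. For almost every $r$ the function $\psi(\omega)=U(r\omega)$ is in $H^1(\Sp)$. The radial part of $r\,DU(r\omega)$ is
$$\dot\psi(\omega)=r\sum_j\omega_jD_jU(r\omega),$$
and its tangential part is $\nabla^a\psi$, where $a$ is the tangential part of $rA(r\omega)$.

We test the equation of each column of $U$ with the columns of $U$ multiplied by radial cutoff functions. This gives $Q(r)=\int\psi^*\dot\psi\,d\sigma$ for almost every $r$. As $Q$ and the $A_j$ are Hermitian,
$$rH'(r)=\int_\Sp(\psi^*\dot\psi+\dot\psi^*\psi)\,d\sigma=2Q(r)\ge0 .$$
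In $rE'(r)$, the term $\nu rH'=(n-2)Q$ cancels the one produced by the factor $r^{2-n}$. We obtain
\begin{equation}\label{Eprime}
rE'(r)=\int_\Sp\Big(\dot\psi^*\dot\psi+\sum_e(\nabla^a_e\psi)^*\nabla^a_e\psi+r^2\psi^*V(r\omega)\psi\Big)d\sigma\ge0 .
\end{equation}
So $E$ is nondecreasing, and the set where $\det E>0$ is either empty or an interval $(r_0,R)$. It suffices to show that $r(\log\det E)'\ge2(N-m)\kappa$ almost everywhere in that interval.

Fix $r\in(r_0,R)$ at which the identities above hold. Multiplying $U$ on the right by a constant invertible matrix preserves those identities and does not change $(\log\det E)'$. We may therefore assume that $E(r)=I$, that is, $Q=I-\nu H$ at this radius. If $H\xi=0$, then $\psi\xi=0$ and so $\xi^*E\xi=0$. Hence $H$ is invertible. From $\int|\dot\psi-\psi H^{-1}Q|^2d\sigma\ge0$ we get
$$\int_\Sp|\dot\psi|^2d\sigma\ge\tr(QH^{-1}Q)=\tr H^{-1}-2N\nu+\nu^2\tr H .$$
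By \eqref{Eprime} and Proposition \ref{sphere},
$$r(\log\det E)'(r)=r\tr E'(r)\ge\mathcal F-2N\nu\ge2(N-m)\kappa .$$
\end{proof}

\subsection{Decay of Gram determinants}
Theorem \ref{mono} will be used in the following form.

\begin{proposition}\label{decay}
Let $U$ be an $m\times N$ matrix, $N\ge1$, whose columns are square integrable solutions in $B(z,R)$. Then, with $C=C(n,N)$,
\begin{equation}\label{dec}
\GG_{B(z,r)}(U)\le C(r/R)^{(N-m)_+\kappa}\,\GG_{B(z,R)}(U),\qquad0<r\le R,
\end{equation}
and
\begin{equation}\label{point}
[U](x,y)\le C\,\GG_{B(z,R)}(U)\quad\text{for almost all }x,y\in B(z,R/2).
\end{equation}
If $N=m$, then also $|\det U|\le C\,\GG_{B(z,R)}(U)$ a.e.\ in $B(z,R/2)$.
\end{proposition}

\begin{proof}
Let $z=0$ and let $G(r)=n\int_0^1H(sr)s^{n-1}ds$ be the mean of $U^*U$ in $B(0,r)$. Since $H$ is nondecreasing, so is $G$. This proves \eqref{dec} if $N\le m$ or $r\ge R/2$. Moreover, $G(r)\le H(r)\le E(r)/\nu$ and $H(R/2)\le2G(R)$. Applying \eqref{cacc} to the solutions $U\xi$ we get $Q(R/2)\le CG(R)$, and so $E(R/2)\le CG(R)$. Now the remaining case of \eqref{dec} follows from Theorem \ref{mono}.

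Each $|U\xi|^2$ is subharmonic. Taking $\xi$ in a countable dense set, we find that $U(x)^*U(x)\le2^nG(R)$ for almost every $x\in B(0,R/2)$. This gives the last two assertions.
\end{proof}

\section{Point-wise estimates. Proofs of Theorems \ref{main} and \ref{charac}}\label{s:main}

The quantities $[\,\cdot\,](x,y)$ and $\GG_B$ are norms of exterior products. They are therefore symmetric in the columns and subadditive in each column. Also, for almost all $x,y\in B$,
\begin{equation}\label{hadamard}
[U,v](x,y)\le\sqrt2\,[U](x,y)\,\|v\|_{L^\infty(B)},\qquad \GG_B(U,v)\le\GG_B(U)\,\|v\|_{L^\infty(B)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\|f_i\|_{\Lambda^W_{\alpha/2}}\le1$. Fix $z\in\R^n$ and an integer $J\ge0$, and put $B_j=B(z,2^{-j})$. By Proposition \ref{campanato} there are solutions $u_{i,j}$ in $B_j$ with $|f_i-u_{i,j}|\le C2^{-j\alpha}$. Set
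$$v_{i,0}=u_{i,0},\qquad v_{i,j}=u_{i,j}-u_{i,j-1}\quad(1\le j\le J),\qquad v_{i,J+1}=f_i-u_{i,J}.$$
Then $f_i=\sum_{j=0}^{J+1}v_{i,j}$ in $B_J$, and $|v_{i,j}|\le C2^{-j\alpha}$ in $B_j$. If $j\le J$, then $v_{i,j}$ is a solution in $B_j$.

Choose one summand from each $f_i$. Call them $v_1,\dots,v_N$, ordered so that their levels satisfy $j_1\le\dots\le j_N$. We claim that, for almost all $x,y\in B_{J+1}$,
\begin{equation}\label{claim}
[v_1,\dots,v_N](x,y)\le C\prod_{i=1}^N2^{-j_i\alpha}\prod_{i=m+1}^N2^{-(J-j_i)\kappa}.
\end{equation}
Let $k$ be the number of indices with $j_i\le J$. Put $l_i=j_i$ for $i\le k$, and $l_{k+1}=J$. For $1\le i\le k$, the functions $v_1,\dots,v_i$ are solutions in $B_{l_i}$. By \eqref{dec} and \eqref{hadamard},
$$\GG_{B_{l_{i+1}}}(v_1,\dots,v_i)\le C\,2^{-(l_{i+1}-l_i)(i-m)_+\kappa}\,2^{-l_i\alpha}\,\GG_{B_{l_i}}(v_1,\dots,v_{i-1}),$$
where an empty determinant is $1$. We chain these inequalities and use
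$$\sum_{i\le k}(l_{i+1}-l_i)(i-m)_+=\sum_{m<i\le k}(J-j_i)$$
to get
$$\GG_{B_J}(v_1,\dots,v_k)\le C\prod_{i\le k}2^{-j_i\alpha}\prod_{m<i\le k}2^{-(J-j_i)\kappa}.$$
By \eqref{point} the same bound holds for $[v_1,\dots,v_k](x,y)$. The remaining columns have level $J+1$, and we add them by \eqref{hadamard}. This proves \eqref{claim}.

Summing over all choices, for almost all $x,y\in B_{J+1}$ we have
$$[f_1,\dots,f_N](x,y)\le C\Big(\sum_{j=0}^{J+1}2^{-j\alpha}\Big)^m\Big(\sum_{j=0}^{J+1}2^{-j\alpha}2^{-(J-j)\kappa}\Big)^{N-m}\le C\,2^{-J(N-m)\min\{\alpha,\kappa\}},$$
since $\alpha\ne\kappa$. We use this for the countably many pairs $(z,J)$ with $z\in\mathbb Q^n$. If $0<|x-y|<1/2$, take $J$ with $2^{-J-2}\le|x-y|<2^{-J-1}$ and $z$ close to $x$. If $|x-y|\ge1/2$, the theorem follows from $\|f_i\|_\infty\le1$.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{charac}]
Since $\rho$ is Lipschitz, $f$ has polynomial growth, and Proposition \ref{campanato} applies. Fix $z$ and write $h=h_z$.

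Assume first that $M_\alpha[f]+P_\alpha[f]\le1$, and let $B=B(z,r)$. If $r>\rho(z)/8$, then $|f|\le(9r)^\alpha$ in $B$, and we approximate $f$ by the zero solution. Let $r\le\rho(z)/8$ and put $b=\|\det h\|_{L^\infty(B)}>0$. By Proposition \ref{decay} and \eqref{doubling},
$$\|\det h\|_{L^\infty(B(z,3r))}\le C\,\GG_{B(z,6r)}(h)\le Cb .$$
By Fubini's theorem we can then choose $y\in B$ such that $|\det h(y)|\ge b/2$ and $[h,f](x,y)\le Cbr^\alpha$ for almost every $x\in B$. Let $u=h\,h(y)^{-1}f(y)$. This is a solution, and $f-u$ vanishes at $y$. In the Cauchy--Binet formula for $[h,f-u]^2$ we keep only the minors formed by the $m$ rows at $y$ and one row at $x$. We find that
$$|\det h(y)|\,|f(x)-u(x)|\le[h,f-u](x,y)=[h,f](x,y)\le Cbr^\alpha .$$
Hence $\mathcal C_\alpha[f]\le C$, and so $S_\alpha[f]\le C$.

Assume now that $M_\alpha[f]+S_\alpha[f]\le1$. Let $w\in B(z,\rho(z)/8)$ and $J\ge0$, and put $r_j=2^{-j-1}\rho(z)$ and $B_j=B(w,r_j)$. These balls lie in $B(z,\rho(z))$. There are solutions $u_j$ in $B_j$ with $|f-u_j|\le Cr_j^\alpha$, and the size condition allows us to take $u_0=0$. Put $b=\|\det h\|_{L^\infty(B_{J+3})}$ and $v_j=u_j-u_{j-1}$. We apply Proposition \ref{decay} with $N=m+1$, together with \eqref{hadamard} and \eqref{doubling}. For $1\le j\le J$ and almost all $x,y\in B_{J+1}$,
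$$[h,v_j](x,y)\le C\,\GG_{B_J}(h,v_j)\le C(r_J/r_j)^\kappa r_j^\alpha\,\GG_{B_j}(h)\le C(r_J/r_j)^{\kappa-\delta}r_j^\alpha\,b .$$
Also, $[h,f-u_J](x,y)\le Cr_J^\alpha\,\GG_{B_J}(h)\le Cr_J^\alpha b$. As $\alpha<\kappa-\delta$, adding up gives $[h,f](x,y)\le Cr_J^\alpha b$.

Given distinct $x,y\in B(z,\rho(z)/8)$, choose $J\ge0$ with $r_{J+2}\le|x-y|<r_{J+1}$. Then choose $w\in\mathbb Q^n$ so close to $x$ that $x,y\in B_{J+1}$ and $B_{J+3}\subset B(x,|x-y|)$. We conclude that $P_\alpha[f]\le C$.
\end{proof}

\begin{remark}\label{RH}
Let $m=1$, $A=0$, and let $V\not\equiv0$ satisfy a reverse H\"older inequality with $n/2<q<\infty$. Let $\rho_V$ be the critical radius of \cite{Shen,DLT}. By H\"older's inequality,
$$r^{2-n}\int_{B(x,r)}V\le C\big(r/\rho_V(z)\big)^{2-n/q}\quad\text{if }B(x,r)\subset B(z,\rho_V(z)).$$
If $B=B(z,c\rho_V(z))$ and $c$ is small, it follows that $(-\Delta)^{-1}(V1_B)\le1/4$. The Neumann series for $h=1-(-\Delta)^{-1}(V1_Bh)$ then gives a solution $h_z$ in $B$ with $|h_z-1|\le1/3$. The function $\rho(x)=\inf_y(c\rho_V(y)+|x-y|)$ is comparable to $\rho_V$, because $\rho_V(y)\sim\rho_V(x)$ for $|x-y|\le\rho_V(x)$, see \cite{Shen}. It is a critical radius with $\delta=0$, so Theorem \ref{charac} holds for all $0<\alpha<1$. If in addition $\alpha\le2-n/q$, the bound on $V$ gives $|h_z(x)-h_z(y)|\le C(|x-y|/\rho(z))^\alpha$. The factor $h_z$ can then be removed, and we recover the spaces of \cite{BHS,DLT}.
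\end{remark}

\section{Applications. Proofs of Theorems \ref{kernel}, \ref{schauder} and \ref{liouville}}\label{s:appl}

\begin{proof}[Proof of Theorem \ref{kernel}]
Our class of operators is invariant under dilations, so we may take $t=2$. The operator $W_1$ is bounded from $L^2$ into $L^\infty$, and hence it has a kernel with $W_1(x,\cdot)\in L^2$. Consider the map $T:L^2\to\C^{2m}$ given by $Tg=(W_1g(x),W_1g(y))$. The matrix in the statement is $TT^*$. By the singular value decomposition,
$$\det(TT^*)^{1/2}=\sup\,[W_1g_1,\dots,W_1g_{2m}](x,y),$$
where the $g_i$ run over a fixed countable dense subset of the unit ball of $L^2$. For $\|g\|_2\le1$, Lemma \ref{gauss} gives $\|W_1g\|_\infty\le C$ and $\|\partial_sW_{s+1}g\|_\infty\le C(1+s)^{-1}$. Thus $S_{3/2}[W_1g]\le C$, and we apply Theorem \ref{main} with $\alpha=3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
By definition, $f_i=\Gamma(\beta/2)^{-1}\int_0^\infty e^{-s}W_sg_i\,s^{\beta/2-1}ds$. By Lemma \ref{gauss}, $\|f_i\|_\infty\le1$ and
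$$\|\partial_tW_tf_i\|_\infty\le C\int_0^\infty\frac{s^{\beta/2-1}}{t+s}\,ds=Ct^{-1+\beta/2}.$$
Now use Theorem \ref{main} with $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{liouville}]
Let the columns of $U$ be $N>m$ linearly independent solutions with the given growth. Then $\GG_{B(0,r)}(U)>0$ for some $r$. By \eqref{dec} and \eqref{hadamard}, this number is $O(R^{-(N-m)\kappa+Nd})$ as $R\to\infty$. Therefore $(N-m)\kappa\le Nd$, that is, $N\le m\kappa/(\kappa-d)$.
\end{proof}

\section{Optimality of the exponent. Proof of Theorem \ref{sharp}}\label{s:sharp}

In this section $V=0$ and $2m=2^{\lfloor n/2\rfloor}$. We start from the classical spin connection of the sphere and its Killing spinors. For $n=3$ they are the Dirac monopole and the lowest monopole harmonics, see \cite{WY}. Since our potentials have to be globally defined, we shall modify the connection near a pole.

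\subsection{The model on the sphere}
Choose Hermitian $2m\times2m$ matrices $\Gamma_1,\dots,\Gamma_n$ with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}I$. For $n=3$ we take the Pauli matrices. Put $\Gamma(\omega)=\sum_j\omega_j\Gamma_j$ and $\Pi(\omega)=\frac12(I+\Gamma(\omega))$. For $\omega\in\Sp$, $\Pi(\omega)$ is an orthogonal projection of rank $m$. If $e$ is a unit vector orthogonal to $\omega$ and $\omega'\in\Sp$, then
\begin{equation}\label{cliff}
\Gamma(e)\Pi(\omega)\Gamma(e)=I-\Pi(\omega),\qquad\Pi(\omega)\Pi(\omega')\Pi(\omega)=\frac{1+\omega\cdot\omega'}2\,\Pi(\omega).
\end{equation}
Identify the range of $\Pi(e_n)$ with $\C^m$, and define the $m\times2m$ matrix
$$\Psi(\omega)=\Big(\frac2{1+\omega_n}\Big)^{1/2}\Pi(e_n)\Pi(\omega),\qquad\omega\ne-e_n .$$
By \eqref{cliff}, $\Psi\Psi^*=I$ and $\Psi^*\Psi=\Pi$. The one-form $a(e)=-i(\partial_e\Psi)\Psi^*$ is therefore Hermitian. Differentiating $\Psi=\Psi\Pi$ we get
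$$\nabla^a_e\Psi=(\partial_e\Psi)(I-\Pi)=\Psi\,\partial_e\Pi=\tfrac12\Psi\,\Gamma(e).$$
So $\nabla^a\Psi$ is bounded, and $|\nabla^a\Psi\xi|^2=\frac{n-1}4\langle(I-\Pi)\xi,\xi\rangle$. Since $\int\Pi\,d\sigma=I/2$,
\begin{equation}\label{rayleigh}
\int_\Sp|\nabla^a\Psi\xi|^2d\sigma=\frac{n-1}4\int_\Sp|\Psi\xi|^2d\sigma=\frac{n-1}8|\xi|^2,\qquad\xi\in\C^{2m}.
\end{equation}
Observe that, by \eqref{root}, $\gamma=\kappa_n/2$ solves $\gamma(\gamma+n-2)=(n-1)/4$.

\subsection{Homogeneous solutions}
\begin{proposition}\label{examples}
Let $\varepsilon>0$. There are a potential $A$, homogeneous of degree $-1$ and smooth outside the origin, and solutions $u_1,\dots,u_{2m}$ in $\R^n$ with the following properties. Each $u_j$ is smooth outside the origin and homogeneous of a degree $\gamma_j\ge0$ with $|\gamma_j-\kappa_n/2|<\varepsilon$. Moreover, $[u_1,\dots,u_{2m}](\omega,-\omega)\ne0$ for some $\omega\in\Sp$. If $n=3$, one of the two solutions can be taken positive outside the origin.
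\end{proposition}

\begin{proof}
Points have zero capacity in $\Sp$, because $\dim\Sp\ge2$. So there are smooth functions $0\le\chi_k\le1$, depending only on $\omega_n$, which vanish near $-e_n$ and tend to $1$ in $H^1(\Sp)$. Let $a_k=\tilde\chi_ka$, where $\tilde\chi_k$ is another smooth real function of $\omega_n$ that vanishes near $-e_n$ and equals $1$ on the support of $\chi_k$. Then $a_k$ is smooth on $\Sp$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $(\nabla^{a_k})^*\nabla^{a_k}$ on $L^2(\Sp;\C^m)$, with smooth orthonormal eigenfunctions $\phi_j$; we omit their dependence on $k$. Define $\gamma_j\ge0$ by $\gamma_j(\gamma_j+n-2)=\lambda_j$. Regarding $a_k$ as a tangent field, put
$$A(x)=|x|^{-1}a_k(x/|x|),\qquad u_j(x)=|x|^{\gamma_j}\phi_j(x/|x|).$$
Then $A$ and $Du_j$ are in $L^2_{\rm loc}(\R^n)$, and $\LL u_j=0$ outside the origin by separation of variables. If $\varphi\in\mathcal Q$, then $|\varphi|\in H^1$, and so $\varphi/|x|\in L^2$ by Hardy's inequality. Test functions can thus be cut off near the origin with a small error in the norm of $\mathcal Q$. Hence $u_j$ is a solution in $\R^n$.

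For $U=(u_1,\dots,u_N)$ the matrix $E(r)$ is diagonal, with entries $(\gamma_j+\nu)r^{2\gamma_j}$. Theorem \ref{mono} gives
\begin{equation}\label{FH}
\gamma_1+\dots+\gamma_N\ge(N-m)\kappa_n .
\end{equation}
On the other hand, by \eqref{rayleigh} the Rayleigh quotient of $\chi_k\Psi\xi$ tends to $(n-1)/4$ as $k\to\infty$, uniformly in $\xi\ne0$. By the min-max principle, $\limsup_k\gamma_{2m}\le\kappa_n/2$. From \eqref{FH} with $N=2m$ and with $N=2m+1$ we deduce that
$$\gamma_1,\dots,\gamma_{2m}\to\kappa_n/2,\qquad\liminf_k\gamma_{2m+1}\ge\kappa_n .$$
In particular, $\lambda_1\to(n-1)/4$, and $\lambda_{2m+1}-\lambda_1$ stays away from zero.

If a unit vector has Rayleigh quotient $\lambda$, the square of its distance to the span of $\phi_1,\dots,\phi_{2m}$ is at most $(\lambda-\lambda_1)/(\lambda_{2m+1}-\lambda_1)$. Writing $\Phi_k=(\phi_1,\dots,\phi_{2m})$, we therefore find constant matrices $M_k$ such that $\Phi_kM_k\to\Psi$ in $L^2(\Sp)$. Along a subsequence the convergence holds almost everywhere. Since $\Pi(\omega)+\Pi(-\omega)=I$, for almost every $\omega$ we get
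$$|\det M_k|\,[\Phi_k](\omega,-\omega)\to[\Psi](\omega,-\omega)=1 .$$
A large $k$ in the subsequence gives the desired potential.

Finally, let $n=3$ and use polar coordinates $(\theta,\vartheta)$, with $\omega_3=\cos\theta$. Then $\Psi=(\cos\frac\theta2,\ e^{-i\vartheta}\sin\frac\theta2)$ and $a=-\sin^2\frac\theta2\,d\vartheta$. On functions of $\theta$ alone, $(\nabla^{a_k})^*\nabla^{a_k}$ acts as $-\Delta_\Sp+|a_k|^2$. The ground state of the latter operator is positive and depends only on $\theta$. Its eigenvalue is at most the Rayleigh quotient of $\chi_k\cos\frac\theta2$, which is less than $\lambda_3$ for large $k$. So this ground state can be chosen as $\phi_1$ or as $\phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Proposition \ref{examples} with $2\varepsilon<\beta-\kappa_n$. Let $f_j=\chi u_j$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near the origin. By \eqref{cutoff}, both $f_j$ and $\LL f_j$ are bounded. Lemma \ref{gauss} gives $\|\partial_tW_tf_j\|_\infty\le C\min\{1,t^{-1}\}$, so $f_j\in\Lambda^W_{\alpha/2}$ for all $0<\alpha<2$. Near the origin, $[f_1,\dots,f_{2m}]$ agrees with $[u_1,\dots,u_{2m}]$. This function of $(x,y)$ is homogeneous of degree $\sum_j\gamma_j<m\beta$, and it is continuous and positive near $(\omega,-\omega)$. The theorem follows by dilation.
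\end{proof}

\begin{proof}[Proof of the last assertions in Theorems \ref{charac} and \ref{liouville}]
Let $d>\kappa_n/2$. For small $\varepsilon$, Proposition \ref{examples} provides $2m$ linearly independent solutions that are $O((1+|x|)^d)$. This completes the proof of Theorem \ref{liouville}.

Now let $n=3$. Call the two solutions $h$ and $u$, with $h>0$ outside the origin, and let $\delta$ and $\gamma$ be their degrees. Since $h(x)\sim|x|^\delta$, the function $\rho\equiv1$ is a critical radius of type $(K,\delta)$ for some $K$, with $h_z=h$. The function $f=\chi u$ satisfies $M_\alpha[f]+S_\alpha[f]<\infty$ for all $0<\alpha<2$. By homogeneity, $P_\alpha[f]=\infty$ whenever $\alpha>\gamma$. Since $\gamma+\delta<\kappa_3+2\varepsilon$, the range $\alpha<\kappa_3-\delta$ cannot be replaced by $\alpha<\kappa_3+2\varepsilon-\delta$.
\end{proof}

\end{document}
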